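# Integrability of curve flows on isoparametric submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terng and Thorbergsson placed the Ferapontov flow on a principal orbit of an isotropy representation in a hierarchy of commuting curve flows with infinitely many conserved quantities. The flow makes sense on every isoparametric submanifold. We find all its local symmetries and conservation laws on every compact irreducible isoparametric submanifold, and we prove that it is integrable if and only if the submanifold is homogeneous. In the inhomogeneous case there are no higher symmetries and no higher conservation laws, and every Lax pair is gauge equivalent to a nilpotent one.

*Keywords:* integrable curve flows, isoparametric submanifolds, conservation laws, normal holonomy.

*2020 Mathematics Subject Classification:* 37K10, 37K25, 53C40.

## 1. Introduction

A submanifold $M$ of a Euclidean space $V$ is *isoparametric* if it has flat normal bundle and the shape operator $A_v$ of each parallel normal field $v$ has constant eigenvalues. Each such $v$ defines a *Ferapontov flow* for curves on $M$:
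$$\gamma_t=(v(\gamma))_x=B\gamma_x,\qquad B=-A_v. \tag{1.1}$$
Three classes of examples are important.

The first consists of the principal Adjoint orbits of compact Lie groups. Here Ferapontov [F2] related (1.1) to the $n$-wave equation. Terng and Thorbergsson [TT, Theorem 2.8] showed that it is the first member of a bi-Hamiltonian hierarchy of geometric curve flows, the $(b,j)$-flows.

The second consists of the principal orbits of the isotropy representation of a symmetric space $U/K$. The $(b,j)$-flows with $j$ odd restrict to these orbits [TT, Theorem 4.1]. The flow (1.1) again has infinitely many conserved quantities, and it has the Lax pair
$$\lambda\gamma\,dx+\lambda v(\gamma)\,dt. \tag{1.2}$$
Every compact homogeneous isoparametric submanifold is of this kind ([PT], [D]).

The third comes from symmetric matrices $P_0,\dots,P_m$ with $P_iP_j+P_jP_i=2\delta_{ij}\mathrm{Id}$. The regular levels of $\sum\langle P_iy,y\rangle^2$ on the unit sphere are isoparametric, and most of them are not homogeneous ([OT], [FKM]). They carry the flow
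$$\gamma_t=\Big(\sum_{i=0}^m\langle P_i\gamma,\gamma\rangle P_i\gamma\Big)_x .$$
This system is weakly non-linear and non-diagonalizable [TT, section 5]. For non-diagonalizable Hamiltonian systems with three components, Ferapontov proved that weak non-linearity is equivalent to integrability, and he formulated conjectures for more components [F1]. Miyaoka [Mi1] drew attention to the inhomogeneous hypersurfaces in this connection. To our knowledge the following questions have remained open:

(1) On an orbit, does the known hierarchy contain all commuting flows and all conservation laws?

(2) For which isoparametric submanifolds is (1.1) integrable?

We answer both. Throughout, $M$ is compact, connected, full and irreducible. It lies in a sphere, which we center at the origin, so the position vector is a parallel normal field $v_0$. Multiples of $v_0$ only translate $x$. Our one assumption on $v$ is that $v\notin\mathbb Rv_0$.

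A function or section along curves is *local of order at most $r$* if it is a smooth function of the $r$-jet of $\gamma$ in $x$. It need not be polynomial in the derivatives, and it does not depend explicitly on $x$ or $t$. The linearization of (1.1) and its adjoint, up to sign, are
$$\mathcal L\xi=\nabla_t\xi-\nabla_x(B\xi),\qquad \mathcal L^\dagger\omega=\nabla_t\omega-B\nabla_x\omega .$$
They satisfy
$$\langle\mathcal L\xi,\omega\rangle+\langle\xi,\mathcal L^\dagger\omega\rangle=\partial_t\langle\xi,\omega\rangle-\partial_x\langle B\xi,\omega\rangle. \tag{1.3}$$
In the following definitions the equations are required on all local solutions of (1.1).

⋄ A local vector field $f$ is a *symmetry* if $\mathcal Lf=0$, that is, if $\gamma_s=f$ commutes with (1.1). It is a *cosymmetry* if $\mathcal L^\dagger f=0$.

⋄ A local function $F$ is a *conserved density* if $F_t$ is the $x$-derivative of a local function. The gradient of $\int F\,dx$ is then a cosymmetry (see Lemma 7.1). Two densities are *equivalent* if they have the same gradient.

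⋄ A *Lax pair* is a flat connection $\theta_1dx+\theta_2dt$, where $\theta_1,\theta_2$ are local, of any order, with values in a finite dimensional real Lie algebra. Gauge transformations are local functions with values in a corresponding Lie group.

Let $\mathfrak k_M\subset\mathfrak{so}(V)$ be the algebra of Killing fields tangent to $M$. We prove the following.

(i) Let $M$ be a principal orbit in $\mathfrak p$, where $\mathfrak u=\mathfrak k+\mathfrak p$ is the Cartan decomposition. Let $\mathfrak a\subset\mathfrak p$ be maximal abelian and $\mathfrak m$ its centralizer in $\mathfrak k$. Modulo lower orders, the symmetries of order $p\ge1$ are parametrized by $\mathfrak a$ for odd $p$ and by the center of $\mathfrak m$ for even $p$. The conservation laws have a similar description (Theorem 6.3). In particular the hierarchy of [TT] is complete on Adjoint orbits. For general $U/K$, even flows have to be added to the odd ones exactly when $\mathfrak m$ has non-zero center.

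(ii) If $M$ is not homogeneous, every symmetry is the sum of an element of $\mathfrak k_M$ and a Ferapontov flow. Every conserved density is equivalent to a height function $\langle\gamma,c\rangle$ (Theorem 6.4).

(iii) If $M$ is not homogeneous, every Lax pair is gauge equivalent to one with values in a two-step nilpotent Lie algebra (Theorem 7.3).

(iv) Consequently, **the flow (1.1) is integrable if and only if $M$ is homogeneous**, whether integrability is tested by higher symmetries, by higher conservation laws or by Lax pairs (Theorem 7.4).

We study leading coefficients, as in the symmetry approach to integrability [MSY]. We restrict them by three-wave resonances, an idea due to Zakharov and Schulman [ZS], which we implement with Lax's asymptotic solutions [La]. The main geometric step shows that the focal submanifolds of an inhomogeneous isoparametric hypersurface have the largest possible restricted normal holonomy (Theorem 5.2). The classification of isoparametric submanifolds enters through the facts listed at the start of section 5.

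The plan is as follows. Section 2 collects the structure equations, and section 3 derives the conditions on leading coefficients. We solve these conditions on orbits in section 4 and on inhomogeneous hypersurfaces in section 5. Section 6 classifies symmetries and conservation laws, and section 7 treats Lax pairs.

## 2. The structure equations

We use the following facts from [Te] and [PT]. The submanifold $M$ is real analytic. Let $\mathcal N$ be the space of parallel normal fields. The tangent bundle is the sum of the curvature distributions, on which $A_w=\langle w,n_\alpha\rangle\mathrm{Id}$ for the *curvature normals* $n_\alpha\in\mathcal N$. The reflections in the hyperplanes $n_\alpha^\perp$ generate a finite group $W$, which permutes the lines $\mathbb Rn_\alpha$ and acts irreducibly on $\mathcal N$.

For $s\in W$ there is a diffeomorphism $\varphi_s$ of $M$ with $w\circ\varphi_s=sw$ for all $w\in\mathcal N$. The tangent spaces at $o$ and $\varphi_s(o)$ coincide, and their curvature distributions are permuted in the same way as the lines.

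Let $\lambda_i$ be the distinct eigenvalues of $B$ and $E_i$ its eigenbundles. Each $E_i$ is a sum of curvature distributions. Let $D$ be the sum of the connections that $\nabla$ induces on the $E_i$, and put
$$\Gamma=\nabla-D,\qquad T(X,Y)=(\nabla_XB)Y .$$
Write $T_i$ for the $E_i$-component of $T$. By the Codazzi equation, $T(X,Y,Z)=\langle T(X,Y),Z\rangle$ is symmetric. Differentiating $BY=\lambda_jY$ gives
$$T(X,Y)=(\lambda_j-B)\Gamma_XY,\qquad Y\in E_j. \tag{2.1}$$
So $T$ vanishes when two of its arguments lie in the same $E_i$. For distinct $i,j,l$ and sections $Y$ of $E_j$ and $Z$ of $E_l$, the $E_i$-component of the Lie bracket is
$$[Y,Z]_i=\Big(\frac1{\lambda_l-\lambda_i}-\frac1{\lambda_j-\lambda_i}\Big)T_i(Y,Z). \tag{2.2}$$
The Ricci identity for $B$ is
$$(\nabla_XT)(Y,Z,Z')-(\nabla_YT)(X,Z,Z')=\langle[R(X,Y),B]Z,Z'\rangle. \tag{2.3}$$
Take $X=Z'\in E_i$ and $Y=Z\in E_j$ with $i\ne j$. Then (2.1) and the Gauss equation give Cartan's identity
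$$\langle\mathrm{II}(X,X),\mathrm{II}(Y,Y)\rangle=2\sum_{l\ne i,j}\frac{|T_l(X,Y)|^2}{(\lambda_i-\lambda_l)(\lambda_j-\lambda_l)}. \tag{2.4}$$

**2.1 Lemma** (cf. [HL]). *Fix $i$.*

*(i) The curvature normals that do not belong to $E_i$ span $\mathcal N$.*

*(ii) The vectors $T_i(Y,Z)$, with $Y\in E_j$, $Z\in E_l$ and $i,j,l$ distinct, span $E_i$.*

*(iii) Any two points of $M$ are joined by a piecewise smooth curve orthogonal to $E_i$.*

PROOF. The normals belonging to $E_i$ are those orthogonal to $v-\lambda_iv_0\neq0$. Their reflections fix this vector, so they preserve the span of the remaining normals. The remaining reflections preserve this span too. It is non-zero and $W$-invariant, which proves (i).

Suppose $X\in E_i$ is orthogonal to the vectors in (ii). Then $T(X,\cdot)=0$, so $\mathrm{II}(X,X)=0$ by (2.4) and (i). Hence $|X|^2=-\langle\mathrm{II}(X,X),v_0\rangle=0$. Part (iii) follows from (ii), (2.2) and Chow's theorem. ∎

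Let $S$ be an endomorphism preserving each $E_i$, with blocks $S_i$. A field of such endomorphisms is *transversally parallel* if $D_XS_i=0$ for all $i$ and all $X\perp E_i$. By Lemma 2.1 (iii), such a field is determined by its value at one point.

Put $\phi_i=x+\lambda_it$. A *resonance* is a relation $k_i\phi_i=k_j\phi_j+k_l\phi_l$ with $i,j,l$ distinct and non-zero real coefficients. Every triple of distinct indices has one. We call $S$ *resonant of degree $p$* if for every resonance
$$k_i^p\,S\,T_i(Y,Z)=k_j^p\,T_i(SY,Z)+k_l^p\,T_i(Y,SZ),\qquad Y\in E_j,\ Z\in E_l. \tag{2.5}$$

## 3. Symbols of symmetries and cosymmetries

Let $f$ be a local section of order at most $r$, with $r\ge1$, of a vector bundle with connection over $M$. For a family of curves with parameters $s,s'$, put $\xi=\gamma_s$, $\eta=\gamma_{s'}$ and $\zeta=\nabla_{s'}\xi$. Then
$$\nabla_sf=f'\xi,\qquad \nabla_{s'}(f'\xi)=f''(\xi,\eta)+f'\zeta,$$
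where $f'$ is a linear and $f''$ a bilinear differential operator in $x$ with local coefficients.

The *symbol* of $f$ is the coefficient of $\nabla_x^r$ in $f'$. It vanishes identically exactly when $f$ has order less than $r$. We write $O_r$ for a linear or bilinear operator with local coefficients in which each term has at most $r$ derivatives on $\xi$ and $\eta$ together.

Let $\mathcal D_i=D_t-\lambda_iD_x$. In this section $\mathcal M$ denotes $\mathcal L$, or $\mathcal L^\dagger$, or $\mathcal D_i$ acting on $\operatorname{End}E_i$. In these three cases put, respectively,
$$N(\xi,y)=\nabla_x(T(\xi,y)),\qquad N(\xi,y)=T(\xi,\nabla_xy),\qquad N(\xi,y)=0.$$

**3.1 Lemma.** *Suppose $\mathcal Mf=0$ on all solutions. If $\mathcal L\xi=\mathcal L\eta=0$, then*
$$\mathcal M(f'\xi)=N(\xi,f)+O_0, \tag{3.1}$$
$$\mathcal M(f''(\xi,\eta))=N(\xi,f'\eta)+N(\eta,f'\xi)-f'\nabla_x(T(\xi,\eta))+O_r. \tag{3.2}$$

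PROOF. For a section $y$ along a family of solutions,
$$\nabla_s\mathcal My=\mathcal M\nabla_sy-N(\xi,y)+C(\xi,\gamma_x,y), \tag{3.3}$$
where $C$ is a tensor on $M$ made from $B$ and the curvature. Taking $y=f$ gives (3.1). Applying (3.3) to $\mathcal L\xi=0$ and the parameter $s'$ gives $\mathcal L\zeta=\nabla_x(T(\xi,\eta))+O_0$.

Choose the family with initial data $\exp_\gamma(s\xi+s'\eta)$. At $t=s=s'=0$ we have $\zeta=0$, and hence
$$\mathcal M(f'\zeta)=f'\nabla_t\zeta=f'\nabla_x(T(\xi,\eta))+O_r .$$
Now differentiate (3.1) in $s'$, using (3.3) with $y=f'\xi$. The terms coming from $C$ are $O_1$ or $O_r$, and we get (3.2).

By the Cauchy–Kovalevskaya theorem, such families realize arbitrary finite $x$-jets of $\gamma,\xi,\eta$. So (3.1) and (3.2) are identities of differential operators once the $t$-derivatives have been eliminated. ∎

In particular these identities hold for formal solutions, which we now construct. Fix a solution $\gamma$ on a small domain $|x|+c|t|<\varepsilon$, where $c>\max|\lambda_i|$. For $\mathcal M=\mathcal L$ or $\mathcal L^\dagger$, a number $k\ne0$ and a formal parameter $\mu$, the series
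$$\xi=e^{\mu k\phi_j}(\xi_0+\mu^{-1}\xi_1+\cdots) \tag{3.4}$$
solves $\mathcal M\xi=0$ if $\xi_0\in E_j$ and $k(\lambda_j-B)\xi_{m+1}+\mathcal M\xi_m=0$ for all $m$.

On sections of $E_j$, the $E_j$-component of $\mathcal M$ is $\mathcal D_j$. Thus $\xi_0$ can be any solution of $\mathcal D_j\xi_0=0$. The part of $\xi_{m+1}$ orthogonal to $E_j$ is determined algebraically. Its $E_j$-part solves a linear ordinary differential equation along the lines $\phi_j=\text{const}$, and we take it to vanish at $t=0$. If $\xi_0$ is supported in a strip $|\phi_j|\le\delta$, then so is every $\xi_m$.

**3.2 Lemma.** *Let $F$ and $G=O_q$ be bilinear differential operators such that $\mathcal M(F(\xi,\eta))=G(\xi,\eta)$ whenever $\mathcal L\xi=\mathcal L\eta=0$. Fix a resonance and vectors $Y\in E_j$, $Z\in E_l$. In the terms of order $q$ of $G$, replace $\nabla_x^m\xi$ by $k_j^mY$ and $\nabla_x^m\eta$ by $k_l^mZ$, and call the result $G_q(Y,Z)$.*

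*If $\mathcal M=\mathcal L$ or $\mathcal L^\dagger$, then $G_q(Y,Z)\perp E_i$. If $\mathcal M=\mathcal D_i$, then $G_q(Y,Z)=0$.*

PROOF. Take a solution with the given jet at the origin. Extend $Y,Z$ so that $\mathcal D_jY=\mathcal D_lZ=0$. Let $\chi\geq0$ be a bump function with small support near $0$. Take formal solutions $\xi,\eta$ with phases $k_j\phi_j$, $k_l\phi_l$ and leading terms $\chi(\phi_j)Y$, $\chi(\phi_l)Z$. The coefficients of $F(\xi,\eta)$ are supported in a small parallelogram.

Let $\omega$ be a formal solution of the adjoint of $\mathcal M$ with phase $-k_i\phi_i$. Its leading term $\omega_0$ can have any value in $E_i$ at the origin. For $\mathcal M=\mathcal D_i$ we take $\omega=e^{-\mu k_i\phi_i}\omega_0$ with $\mathcal D_i\omega_0=0$, and $\omega_0$ can have any value in $\operatorname{End}E_i$.

The exponentials cancel in $\langle G(\xi,\eta),\omega\rangle$. By (1.3), or its analogue for $\mathcal D_i$, each coefficient of this series is a compactly supported divergence. Integrating the coefficient of $\mu^q$ gives
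$$\iint\chi(\phi_j)\chi(\phi_l)\,\langle G_q(Y,Z),\omega_0\rangle\,dx\,dt=0.$$
Letting the support of $\chi$ shrink proves the lemma. ∎

**3.3 Theorem.** *Let $f$ be a symmetry or a cosymmetry of order at most $r$, where $r\ge1$. Its symbol $S$ is a tensor field on $M$ that preserves each $E_i$ and is transversally parallel. It is resonant of degree $r$ for a symmetry, and of degree $r+1$ for a cosymmetry.*

PROOF. Insert in (3.1) a formal solution with phase $\phi_i$. The coefficient of $\mu^{r+1}$ gives $(\lambda_i-B)S\xi_0=0$, so $S$ preserves $E_i$. The $E_i$-component of the coefficient of $\mu^r$ gives $\mathcal D_i(S\xi_0)=0$. This includes the case $r=1$, because $T_i(\xi_0,f)=0$. Hence
$$\mathcal D_iS_i=0. \tag{3.5}$$

Apply Lemma 3.2 to (3.2) with $q=r+1$, and note that $k_i=k_j+k_l$. For a symmetry we get $k_i$ times (2.5) with $p=r$. For a cosymmetry we get (2.5) with $p=r+1$.

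Suppose the local section $S_i$ has order exactly $q\ge1$, and let $\tau$ be its symbol. By (3.5), Lemma 3.1 applies to $S_i$. The coefficient of $\nabla_x^{q+1}\xi$ in (3.1) gives $\tau(B-\lambda_i)=0$, so $\tau$ vanishes on $E_i^\perp$. Lemma 3.2 and (3.2) give $\tau(T(Y,Z))=0$ for $Y\in E_j$, $Z\in E_l$ and $i,j,l$ distinct. Then $\tau=0$ by Lemma 2.1 (ii), a contradiction.

So $S$ is a tensor field on $M$. Now (3.5) says that $D_{(B-\lambda_i)X}S_i=0$ for all $X$. ∎

## 4. Curve flows on principal orbits

In this section $M$ is homogeneous. By [PT] and [D] we may take $V=\mathfrak p$ and $M=\operatorname{Ad}(K)a$. Here $U/K$ is an irreducible symmetric space of compact type with involution $\sigma$, the group $K$ is connected, and $a\in\mathfrak a$ is regular. The field $v$ is $K$-equivariant, and we put $b=v(a)\in\mathfrak a$. The centralizer of $a$ in $\mathfrak u$ is $\mathfrak u_a=\mathfrak m+\mathfrak a$. Set
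$$\mathfrak z_p=\mathfrak a\quad(p\text{ odd}),\qquad \mathfrak z_p=\text{the center of }\mathfrak m\quad(p\text{ even}).$$
These spaces are central in $\mathfrak u_a$. The stabilizer $K_a$ fixes them pointwise, because it lies in the connected group $U_a$.

We construct the hierarchy by the standard formal diagonalization [DS]. Write $\gamma=gag^{-1}$, using a local section of $K\to M$. Since $\operatorname{ad}_a$ is invertible on $\mathfrak u_a^\perp$, comparison of powers of $\lambda$ determines unique $y_j\in\mathfrak u_a^\perp$ and $h_j\in\mathfrak u_a$ such that
$$G^{-1}(\partial_x+\lambda\gamma)G=\partial_x+\lambda a+h,\qquad G=g\exp\sum_{j\ge1}y_j\lambda^{-j},\quad h=\sum_{j\ge0}h_j\lambda^{-j}. \tag{4.1}$$
The coefficient $y_j$ is local of order at most $j$, and uniqueness gives $\sigma y_j=(-1)^jy_j$.

For $z\in\mathfrak z_p$ put $Q=GzG^{-1}=\sum_{j\ge0} Q_j\lambda^{-j}$. Then $Q_p\in\mathfrak k$ and $Q_{p-1}\in\mathfrak p$. With $\top$ denoting the tangential part, define
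$$X_{z,p}=[Q_p,\gamma]\quad(p\ge1),\qquad \psi_{z,p}=Q_{p-1}^\top,\quad F_{z,p}=\langle z,h_{p-2}\rangle\quad(p\ge2).$$
Replacing $g$ by $gm$, with $m$ in $K_a$, replaces $G$ by $Gm$ and $h$ by $m^{-1}hm+m^{-1}m_x$. So these objects are globally defined, with one exception: $F_{z,2}$ is defined locally on $M$, up to an $x$-derivative.

**4.1 Proposition.** *The field $X_{z,p}$ is a symmetry of order at most $p$. The density $F_{z,p}$ is conserved, and its gradient is the cosymmetry $\psi_{z,p}$, of order at most $p-1$. At $a$, both fields have the symbol $(-1)^{p-1}\operatorname{ad}_z\operatorname{ad}_a^{-p}$, which vanishes only for $z=0$.*

PROOF. On a solution, (1.2) is flat. Write $G^{-1}(\partial_t+\lambda v)G=\partial_t+\lambda b+\tilde h$. The $\mathfrak u_a^\perp$-part $e$ of $\tilde h$ satisfies $e_x+[\lambda a+h,e]=0$. Its leading coefficient would commute with $a$, so $e=0$. It follows that $\langle z,h\rangle_t=\langle z,\tilde h\rangle_x$, and that
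$$(Q_{p-1})_x=[Q_p,\gamma]=X_{z,p},\qquad (Q_{p-1})_t=[Q_p,v]=BX_{z,p}.$$
Cross differentiation gives $\mathcal LX_{z,p}=0$. Taking tangential parts gives $\mathcal L^\dagger\psi_{z,p}=0$, since all shape operators commute with $B$.

Differentiating (4.1) along a variation $\xi=\gamma_s$ and pairing with $z$ gives
$$\langle z,h\rangle_s=\lambda\langle Q,\xi\rangle+\langle z,G^{-1}G_s\rangle_x .$$
So $\psi_{z,p}$ is the gradient of $F_{z,p}$.

At the constant curve $a$ we have $Q_0'=\operatorname{ad}_z\operatorname{ad}_a^{-1}$ and $Q_{j+1}'=-\operatorname{ad}_a^{-1}\partial_xQ_j'$. This gives the symbols. If they vanish, then $z$ commutes with $T_aM$, with $[a,T_aM]$ and with $\mathfrak u_a$. These spaces span $\mathfrak u$, so $z=0$. ∎

Next we show that no other symbols occur.

**4.2 Proposition.** *(i) An endomorphism $S$ of $T_aM$ that is resonant of degree $p\geq 1$ equals $\operatorname{ad}_z\operatorname{ad}_a^{-p}$, with $z\in\mathfrak a$ for odd $p$ and $z\in\mathfrak m$ for even $p$. For $p=1$ it is therefore a shape operator.*

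*(ii) If $S$ is also the value of a transversally parallel field, then $z\in\mathfrak z_p$.*

PROOF. Change the sign of the bracket on $\mathfrak p\times\mathfrak p$. This gives the simple non-compact dual $\mathfrak g=\mathfrak k+\mathfrak p$, and affects the statement only by a sign. Decompose $\mathfrak g$ into weight spaces for the plane spanned by $a$ and $b$:
$$\mathfrak g=\mathfrak g_0+\mathfrak n,\qquad\mathfrak g_0=\mathfrak m+\mathfrak a,\qquad \mathfrak n=\sum_{\beta\ne0}\mathfrak g_\beta .$$
The projection $\pi=\frac12(1-\sigma)$ maps $\mathfrak g_\beta$ isomorphically onto a subspace $\mathfrak p_\beta=\mathfrak p_{-\beta}$. The space $E_i$ is the sum of the $\mathfrak p_\beta$ with $\beta(xa+tb)=\beta(a)\phi_i$. Thus the indices $i$ correspond to the lines spanned by weights.

Let $e\in\mathfrak g_\beta$ and $e'\in\mathfrak g_{\beta'}$ have linearly independent weights, on the lines $j$ and $l$. The Killing field $-(e+\sigma e)/(2\beta(a))$ has the value $\pi e$ at $a$. So (2.1) gives
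$$T(\pi e,\pi e')=\frac1{2\beta(a)}(B-\lambda_l)\big(\pi[e,e']-\pi[e,\sigma e']\big). \tag{4.2}$$
The two terms lie in $\mathfrak p_{\beta+\beta'}$ and $\mathfrak p_{\beta-\beta'}$, and $\beta,\beta',\beta\pm\beta'$ lie on four different lines. Lemma 2.1 (ii) now shows:

(∗) Every $\mathfrak g_\beta$ with $\beta\ne0$ is spanned by brackets of vectors of independent weights.

Let $i$ be the line of $\beta+\beta'$. By (4.2), $T_i(E_j,\mathfrak p_{\beta'})$ and $T_i(\mathfrak p_\beta,E_l)$ lie in $\mathfrak p_{\beta+\beta'}$. So (2.5) and (∗) imply that $S$ preserves every $\mathfrak p_\beta$. Define a weight preserving map $\delta:\mathfrak n\to\mathfrak n$ by
$$\pi\delta e=\beta(a)^pS\pi e,\qquad e\in\mathfrak g_\beta .$$
With $k_j=\beta(a)$ and $k_l=\beta'(a)$, condition (2.5) becomes the Leibniz rule
$$\delta[e,e']=[\delta e,e']+[e,\delta e'] \tag{4.3}$$
for independent weights. By (∗), a map with this property is determined by its values on the weight spaces off any one line.

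We extend $\delta$ to a derivation of $\mathfrak g$. For $e\in\mathfrak g_\beta$ and $e'\in\mathfrak g_{-\beta}$ we claim that, on $\mathfrak n$,
$$[\delta,\operatorname{ad}_{[e,e']}]=\operatorname{ad}_{[\delta e,e']+[e,\delta e']}.$$
The two sides agree off the line of $\beta$, by (4.3) and the Jacobi identity. Both satisfy the Leibniz rule for independent weights, so they agree everywhere.

Since $\mathfrak g$ is simple, such brackets $[e,e']$ span $\mathfrak g_0$, and $\mathfrak g_0$ acts faithfully on $\mathfrak n$. We can therefore define $\delta$ on $\mathfrak g_0$ by $\operatorname{ad}_{\delta y}=[\delta,\operatorname{ad}_y]$ on $\mathfrak n$. Then (4.3) holds for opposite weights, and whenever an argument lies in $\mathfrak g_0$.

In the remaining case the weights of $e,e'$ are proportional with non-zero sum. By (∗) we may take $e'=[e_1,e_2]$ with independent weights. Every bracket on the right of
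$$[e,e']=[[e,e_1],e_2]+[e_1,[e,e_2]]$$
involves independent weights, so (4.3) holds here too.

Thus $\delta=\operatorname{ad}_z$, and $z\in\mathfrak g_0$ because $\delta$ preserves weights. On $\mathfrak n$ we have $\sigma\delta\sigma=(-1)^p\delta$, so $\sigma z=(-1)^pz$. This proves (i).

For (ii), let $\mathfrak k_j$ be the sum of the spaces $(1+\sigma)\mathfrak g_\beta$ over the line $j$. For $j\ne i$ we have $[\mathfrak k_j,E_i]\perp E_i$. Hence for $\kappa\in\mathfrak k_j$, the action of $\exp t\kappa$ on $E_i$ is $D$-parallel transport along $\operatorname{Ad}(\exp t\kappa)a$. The function
$$k\mapsto \operatorname{Ad}(k)^{-1}\circ S_i(\operatorname{Ad}(k)a)\circ\operatorname{Ad}(k)$$
on $K$ is therefore annihilated by the left invariant fields in $\mathfrak k_j$, for all $j\ne i$.

These fields generate $\mathfrak k$. Indeed, the formula
$$[e+\sigma e,e'+\sigma e']=(1+\sigma)([e,e']+[e,\sigma e'])$$
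gives $\mathfrak k_i$ by (∗), and then gives $\mathfrak m$ from opposite weights. So $S$ is $K$-invariant, and it commutes with $\operatorname{ad}\mathfrak m$. This implies $[\mathfrak m,z]=0$. ∎

## 5. Inhomogeneous isoparametric hypersurfaces

We use these consequences of the classification ([Th], [Mü], [A], [DN], [Mi2], [OT], [FKM], [CCJ], [C]). If $M$ is not homogeneous, it is a simply connected hypersurface of a sphere with four principal curvatures. Its multiplicities satisfy
$$m_1=m_3\ge3,\qquad m_2=m_4\ge3,\qquad m_1\ne m_2 .$$

Let $M$ be any isoparametric hypersurface of a sphere with four principal curvatures. Then $v_0,v$ is a basis of $\mathcal N$, and $E_1,\dots,E_4$ are the curvature distributions. We view $\phi_i$ as a linear form on $\mathcal N=\{xv_0+tv\}$. Then $\phi_i=-\langle n_i,\cdot\rangle$, and $dw=\phi_i(w)\mathrm{Id}$ on $E_i$.

Consecutive lines $\mathbb Rn_i$ make the angle $\pi/4$. So for any cyclic numbering there are non-zero multiples $\beta_i=c_i\phi_i$ with
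$$\beta_1,\beta_3\text{ orthonormal},\qquad\beta_2=\beta_1+\beta_3,\qquad\beta_4=\beta_1-\beta_3.$$
Let $T_{ijl}$ be the restriction of $T$ to $E_i\times E_j\times E_l$. Since $n_1\perp n_3$ and $n_2\perp n_4$, identity (2.4) shows that at each point
$$T_{123}=0\iff T_{134}=0,\qquad T_{124}=0\iff T_{234}=0. \tag{5.1}$$

We first prove a criterion for homogeneity. The proof uses a connection adapted to the curvature distributions, in the spirit of [OS], [GH] and [QT].

**5.1 Proposition.** *Suppose $E_1=E_1'\oplus E_1''$ is an orthogonal splitting into subbundles, preserved by $D_X$ for all $X\perp E_1$. Suppose that*
$$T(E_1',E_2,E_4)=0,\qquad T(E_1'',E_3)=0,$$
*and that the sections of $E_1'$ and their brackets span $E_1$. Then $M$ is homogeneous.*

PROOF. Let $s\in W$ be the reflection interchanging $\beta_1$ and $\beta_3$. The differential of $\varphi_s$ is a non-zero constant on each $E_i$, and $\nabla$ is the tangential part of the derivative in $V$. By (2.1), $\varphi_s$ therefore carries the given splitting to a splitting $E_3=E_3'\oplus E_3''$ with the corresponding properties.

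Give the bundles $E_1',E_1'',E_3',E_3'',E_2,E_4$ the *labels* $\beta_1,2\beta_1,\beta_3,2\beta_3,\beta_2,\beta_4$. Call a tensor *balanced* if it vanishes on arguments with labels $\rho_1,\dots,\rho_m$ unless $\pm\rho_1\pm\dots\pm\rho_m=0$ for some signs. By hypothesis $T$ is balanced, and hence so is $\Gamma$. The tensor $R$ is balanced by the Gauss equation. A contraction of two balanced tensors in one index is balanced.

Let $\bar D$ be the sum of the connections that $\nabla$ induces on the six bundles, and put $\Delta=D-\bar D$.

*Step 1. The tensor $\Delta$ is balanced, and is determined pointwise by $T$, the metric and the six subspaces.*

By (2.3), the tensor
$$\mathcal Q(X,Y,Z,Z')=(D_XT)(Y,Z,Z')-(D_YT)(X,Z,Z')$$
has both properties. By hypothesis, $\langle\Delta_XX',X''\rangle$ vanishes unless all three vectors lie in $E_1$, or all three lie in $E_3$. The two cases are alike, and we treat the first.

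Write $\{\rho,\rho'\}=\{\beta_1,2\beta_1\}$. If $X'$ has label $\rho$, then $\Delta_XX'$ has label $\rho'$. By Lemma 2.1 (ii), the bundle with label $\rho'$ is spanned by vectors $T_1(Y,Z)$, where $Y,Z\perp E_1$ have independent labels $\rho_1,\rho_2$ and $\rho'=\pm\rho_1\pm\rho_2$. The only signed sums of $\rho_1,\rho_2$ on the line $\mathbb R\beta_1$ are then $\pm\rho'$. So $T$ vanishes identically on the labels $\rho,\rho_1,\rho_2$.

Since $D_X$ preserves the labels of $Y$ and $Z$, and $(D_YT)(X,X',Z)=0$, we get
$$\langle\Delta_XX',T_1(Y,Z)\rangle=-\mathcal Q(X,Y,X',Z).$$
This determines $\Delta$. If $X$ has label $\rho''$ and the right side is non-zero, then $\pm\rho''\pm\rho=\pm\rho_1\pm\rho_2$ for some signs, and this must equal $\pm\rho'$. So $\Delta$ is balanced.

*Step 2. We have $\bar D_XT=0$ for $X$ in $\mathcal H=E_1'\oplus E_2\oplus E_3'\oplus E_4$.*

Suppose $(\bar D_XT)(Y_1,Y_2,Y_3)\ne0$, where $X$ has label $\rho\in\{\beta_1,\dots,\beta_4\}$. Since $\bar D$ preserves labels, $T$ does not vanish identically on the labels of $Y_1,Y_2,Y_3$. With suitable signs these labels satisfy $\rho_1+\rho_2+\rho_3=0$, and any two of them are independent. Their signed sums are $0$ and $\pm2\rho_m$, and none of these is $\rho$. Hence every balanced tensor vanishes on our four vectors, in any order.

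By Step 1 and (2.3), the analogue of $\mathcal Q$ for $\bar D$ is balanced. Therefore
$$(\bar D_{Y_1}T)(X,Y_2,Y_3)=(\bar D_{Y_2}T)(X,Y_1,Y_3)=(\bar D_XT)(Y_1,Y_2,Y_3)\ne0 .$$
The first term forces $\rho$ to be $\rho_2+\rho_3$ or $\rho_2-\rho_3$, up to sign. The second forces it to be $\rho_2$ or $\rho_2+2\rho_3$, up to sign. This contradicts the independence of $\rho_2$ and $\rho_3$.

*Step 3. The submanifold $M$ is homogeneous.*

By Steps 1 and 2, $\bar D$-parallel transport along curves tangent to $\mathcal H$ preserves $\nabla-\bar D=\Gamma+\Delta$. It also preserves $\mathrm{II}$, viewed as an $\mathcal N$-valued form. By Chow's theorem any two points $o,o'$ are joined by such a curve. Transport along it, together with normal parallel transport, defines $\Phi\in O(V)$ with $\Phi(o)=o'$.

Let $c$ be any curve from $o$ tangent to $\mathcal H$. Choose an orthonormal frame at $o$, and use its image under $\Phi$ at $o'$. Let $\tilde c$ be the curve from $o'$ whose velocity has the same components as that of $c$ in the resulting $\bar D$-parallel frames. Complete both frames by parallel normal fields. As $V$-valued frames they solve the same linear differential equation, so they differ by $\Phi$. The position vector is a parallel normal field, so $\tilde c=\Phi\circ c$. Every point is the endpoint of some $c$, and hence $\Phi(M)=M$. ∎

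**5.2 Theorem.** *Suppose $M$ is not homogeneous.*

*(i) The four tensors in (5.1) are all non-zero on a dense open set $M^\circ$.*

*(ii) The focal submanifold obtained by collapsing $E_i$ has restricted normal holonomy group $SO(m_i+1)$. Every element of $SO(E_i(o))$ is the $D$-parallel transport around a loop at $o$ orthogonal to $E_i$.*

PROOF. If $T_{124}$ vanishes identically, Proposition 5.1 applies with $E_1''=0$. Cyclic renumbering excludes the identical vanishing of the other three tensors. Analyticity gives (i).

For (ii) we may take $i=1$. Let $w$ be a unit vector in $\ker\beta_1$ and put $\nu=n_1/|n_1|$. The focal map $w:M\to M_1=w(M)$ is a fibration whose fibers are the leaves of $E_1$. The normal space of $M_1$ in the unit sphere is $\mathcal V=\mathbb R\nu\oplus E_1$, and $\nu$ identifies the fiber with the unit sphere of $\mathcal V$.

Along a curve orthogonal to $E_1$, the field $\nu$ and the $D$-parallel sections of $E_1$ have derivatives in $E_2\oplus E_3\oplus E_4=TM_1$. So they are parallel normal fields of $M_1$. Thus the second assertion of (ii) follows from the first. Lemma 2.1 (iii) shows that the normal holonomy group is transitive on the unit sphere of $\mathcal V$. Its identity component $H$ is then transitive too, hence irreducible and compact.

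Let $\mathcal A$ denote the shape operators of $M_1$. Up to a common sign, $\mathcal A_\nu$ equals $1,0,-1$ on $E_2,E_3,E_4$. Let $X\in E_1$ be a unit vector. It is the value of $\nu$ at another point of the fiber, so $\|\mathcal A_X\|^2=2m_2$. By (2.1) the diagonal blocks of $\mathcal A_X$ vanish, and the other blocks are non-zero multiples of those of $T(X,\cdot,\cdot)$. Taking the commutator with $\mathcal A_\nu$ multiplies the blocks between $E_2$ and $E_4$ by $\pm2$, and the others by $\pm1$. Hence
$$2m_2\le\|[\mathcal A_\nu,\mathcal A_X]\|^2\le8m_2. \tag{5.2}$$
Equality holds on the left exactly when $T(X,E_2,E_4)=0$, and on the right exactly when $T(X,E_3)=0$. This computation appears in [GTY].

Following Olmos [O], consider
$$\mathcal R(\xi_1,\xi_2,\xi_3,\xi_4)=\langle[\mathcal A_{\xi_1},\mathcal A_{\xi_2}],[\mathcal A_{\xi_4},\mathcal A_{\xi_3}]\rangle .$$
This is an algebraic curvature tensor on $\mathcal V$. By the Ricci equation it takes values in the Lie algebra of $H$. By (5.2) its sectional curvatures lie in $[2m_2,8m_2]$. Its average $\bar{\mathcal R}$ over $H$ has the same properties and is $H$-invariant. By Cartan's construction, $\bar{\mathcal R}$ is the curvature tensor of a compact symmetric space of rank one with connected linear isotropy group $H$. If the curvature is constant, then $H=SO(\mathcal V)$.

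Otherwise the space is a projective space over $\mathbb C$, $\mathbb H$ or $\mathbb O$. Then $E_1=\nu^\perp$ splits into the horizontal space $E_1'$ and the vertical space $E_1''$ of a Hopf fibration. These are the two inequivalent irreducible summands for the stabilizer of $\nu$ in $H$, so parallel transport preserves the splitting. The horizontal fields and their brackets span $E_1$.

The curvature of $\bar{\mathcal R}$ on $\nu\wedge X$ is a constant $\kappa$ for $X\in E_1'$, and is $4\kappa$ for $X\in E_1''$. Both numbers lie in $[2m_2,8m_2]$, so $\kappa=2m_2$. A continuous function on $H$ with values in an interval, whose average is an endpoint, is constant. So (5.2) is an equality on the left for $X\in E_1'$, and on the right for $X\in E_1''$. Proposition 5.1 now makes $M$ homogeneous, a contradiction. ∎

**5.3 Proposition.** *Suppose $M$ is not homogeneous and $o\in M^\circ$. Let $S$ be resonant of degree $p$ on $T_oM$, with scalar blocks. Then $S$ is a shape operator if $p=1$, and $S=0$ if $p\ge2$.*

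PROOF. Put $\tilde S_i=c_i^pS_i$ and $\epsilon=(-1)^p$. The resonances $\beta_2=\beta_1+\beta_3$, $\beta_3=\beta_2-\beta_1$ and $\beta_1=\beta_2-\beta_3$ give
$$\tilde S_2=\tilde S_1+\tilde S_3,\qquad \tilde S_3=\tilde S_2+\epsilon\tilde S_1,\qquad \tilde S_1=\tilde S_2+\epsilon\tilde S_3 .$$
The resonance $\beta_4=\beta_1-\beta_3$ gives $\tilde S_4=\tilde S_1+\epsilon\tilde S_3$. For even $p$ these equations force $S=0$.

For odd $p$ they say that $\tilde S_i=\beta_i(w)$ for some $w\in\mathcal N$. If $p=1$, this means $S=-A_w$. The resonances $2\beta_1=\beta_2+\beta_4$ and $2\beta_3=\beta_2-\beta_4$ give $2^p\tilde S_1=2\tilde S_1$ and $2^p\tilde S_3=2\tilde S_3$. So $S=0$ for odd $p\ge3$. ∎

## 6. Symmetries and conservation laws

We return to general $M$, and begin with order zero.

**6.1 Proposition.** *The symmetries of order zero are the elements of $\mathfrak k_M$.*

PROOF. For a vector field $f$ on $M$, the equation $\mathcal Lf=0$ says that its flow $\varphi_\tau$ preserves $B$. Elements of $\mathfrak k_M$ have this property.

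Conversely, if $\varphi_\tau$ preserves $B$, then by (2.2) it preserves the vector valued tensor $T$. Let $X\in E_i$ and $X_\tau=d\varphi_\tau(X)$. By (2.4), for $Y\in E_j$ and $j\neq i$,
$$A_{\mathrm{II}(X,X)}Y=2\sum_{l\ne i,j}\frac{T_j(X,T_l(X,Y))}{(\lambda_i-\lambda_l)(\lambda_j-\lambda_l)} .$$
So the spectrum of $A_{\mathrm{II}(X_\tau,X_\tau)}$ on $E_i^\perp$ does not depend on $\tau$. For each $n_\alpha$ not belonging to $E_i$, the continuous function $\langle\mathrm{II}(X_\tau,X_\tau),n_\alpha\rangle$ takes values in this finite set, so it is constant.

By Lemma 2.1 (i), $\varphi_\tau$ preserves the $\mathcal N$-valued form $\mathrm{II}$. Hence it preserves the metric $-\langle\mathrm{II},v_0\rangle$. By the fundamental theorem of submanifolds, $\varphi_\tau$ extends to an element of $O(V)$. ∎

**6.2 Proposition.** *The cosymmetries of order zero are the fields $c^\top$ with $c\in V$.*

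PROOF. A vector field $f$ on $M$ is a cosymmetry exactly when $S=\nabla f$ commutes with $B$. This holds for $c^\top$, whose derivative is a shape operator.

Conversely, suppose $S$ commutes with $B$. For $Y\in E_j$ and $Z\in E_l$ with $j\ne l$, the Gauss equation gives
$$(\nabla_YS)Z-(\nabla_ZS)Y=R(Y,Z)f\in E_j\oplus E_l. \tag{6.1}$$
For $i\ne j,l$, the $E_i$-component of (6.1) is
$$\frac{T_i(Y,SZ)-ST_i(Y,Z)}{\lambda_l-\lambda_i}=\frac{T_i(SY,Z)-ST_i(Y,Z)}{\lambda_j-\lambda_i}.$$
This is (2.5) with $p=1$. If $M$ is homogeneous, Proposition 4.2 (i) shows that $S$ is a shape operator at each point.

If $M$ is not homogeneous, the $E_l$-component of (6.1) is $(D_YS_l)Z=-\langle n_j,n_l\rangle\langle Y,f\rangle Z$. So the trace free parts of the blocks are transversally parallel. They vanish by Theorem 5.2 (ii), since $m_l\ge3$. By Proposition 5.3 and continuity, $S$ is again a shape operator at each point.

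Thus $S=A_\eta$ for a unique smooth normal field $\eta$. The map $c=f+\eta:M\to V$ has normal differential. The tangential part of $d(dc)=0$ reads $A_{dc(X)}Y=A_{dc(Y)}X$. For $X\in E_i$ and $Y\perp E_i$ the two sides are orthogonal, so both vanish. Lemma 2.1 (i) gives $dc(X)=0$, and $c$ is constant. ∎

**6.3 Theorem.** *Let $M$ be homogeneous. The symmetries and the cosymmetries of (1.1) are, respectively, the finite sums*
$$\kappa\gamma+\sum_{p\ge1}X_{z_p,p}\qquad\text{and}\qquad c^\top+\sum_{p\ge2}\psi_{z_p,p},$$
*where $\kappa\in\mathfrak k_M$, $c\in V$ and $z_p\in\mathfrak z_p$. These expressions are unique. In particular, every conserved density is equivalent to a finite sum $\langle\gamma,c\rangle+\sum_{p\ge2}F_{z_p,p}$.*

PROOF. Let $f$ be a symmetry of order $p\ge1$. By Theorem 3.3 and Propositions 4.1 and 4.2, there is a unique $z\in\mathfrak z_p$ such that the symbol of $f-X_{z,p}$ vanishes at $a$. This symbol is transversally parallel, so it vanishes everywhere. Hence $f-X_{z,p}$ has order less than $p$. Induction and Proposition 6.1 give the result for symmetries. For a cosymmetry of order $p-1\ge1$ we argue in the same way, using $\psi_{z,p}$ and Proposition 6.2. ∎

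**6.4 Theorem.** *Let $M$ be inhomogeneous. The symmetries of (1.1) are the fields*
$$\kappa\gamma+(w(\gamma))_x,\qquad\kappa\in\mathfrak k_M,\ w\in\mathcal N .$$
*The cosymmetries are the fields $c^\top$ with $c\in V$. In particular, every conserved density is equivalent to a height function.*

PROOF. The field $w_x$ is a symmetry with symbol $-A_w$, because $Bw_x=w_t$ on solutions.

Let $f$ be a symmetry or cosymmetry of positive order. By Theorems 3.3 and 5.2 (ii), the blocks of its symbol commute with $SO(E_i)$, so they are scalars. The symbol is not identically zero. By Proposition 5.3, $f$ must be a symmetry of order one, and its symbol is $-A_w$ at some point. Then $f-w_x$ has order zero. Propositions 6.1 and 6.2 finish the proof. ∎

**6.5 Example.** For a principal Adjoint orbit of a compact simple group, $\mathfrak m$ is abelian and isomorphic to $\mathfrak a$. The fields $X_{z,p}$ are the $(b,p)$-flows of [TT]. Together with $\mathfrak k_M$ they span all local flows commuting with (1.1).

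For $SU(n)/SO(n)$ with $n\ge3$ we have $\mathfrak m=0$, so the odd flows suffice. For $SU(m+n)/S(U(m)\times U(n))$ with $2\le m<n$, the center of $\mathfrak m$ has dimension $m$. There are then $m$ further independent flows of each positive even order.

**6.6 Example.** A Clifford system $P_0,\dots,P_3$ on $\mathbb R^{16}$ gives an inhomogeneous hypersurface of $S^{15}$ with multiplicities $(3,4)$. Here (1.1) is a weakly non-linear system with 14 components. Up to equivalence, its conserved densities of all orders form a space of dimension 16.

## 7. Lax pairs

Let $\theta_1dx+\theta_2dt$ be a Lax pair with values in $\mathfrak l$. Put $\hat\partial_x=\partial_x+\theta_1$ and $\hat\partial_t=\partial_t+\theta_2$. Integration by parts gives
$$(\theta_1)_s=\langle\Psi,\xi\rangle+\partial_x(\theta_0\xi)+[\theta_1,\theta_0\xi]$$
for a unique local section $\Psi$ of $TM\otimes\mathfrak l$ and a unique differential operator $\theta_0$. Uniqueness holds because the $x$-derivative of a non-zero differential operator has positive order. The section $\Psi$ is Marvan's characteristic element [Ma]. Gauge transformations act on it by conjugation.

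We view $\theta_0$ as a connection form on a jet space of finite order, and put $\hat\partial_s=\partial_s+\theta_0\xi$. From now on, derivatives of $\mathfrak l$-valued objects are twisted by these connections in the adjoint representation. This includes $\mathcal L^\dagger$, $\mathcal D_i$ and the linearization $f'$.

**7.1 Lemma.** *On families of solutions we have $\mathcal L^\dagger\Psi=0$ and*
$$[\hat\partial_s,\hat\partial_x]=\langle\Psi,\xi\rangle,\qquad[\hat\partial_s,\hat\partial_t]=\langle\Psi,B\xi\rangle, \tag{7.1}$$
$$\hat\partial_x[\hat\partial_s,\hat\partial_{s'}]=\langle\Psi'\eta,\xi\rangle-\langle\Psi'\xi,\eta\rangle. \tag{7.2}$$

PROOF. The first formula in (7.1) is the definition of $\Psi$. The Bianchi identity in $(s,x,t)$ and (1.3) give
$$\langle\mathcal L^\dagger\Psi,\xi\rangle=\hat\partial_x\big([\hat\partial_s,\hat\partial_t]-\langle\Psi,B\xi\rangle\big).$$
The left side has order zero in $\xi$. So it vanishes, and so does the operator in parentheses. Formula (7.2) is the Bianchi identity in $(s,s',x)$. ∎

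For $\mathfrak l=\mathbb R$ the lemma says that the gradient of a conserved density is a cosymmetry. For general $\mathfrak l$ we need a stronger form of Proposition 5.3.

**7.2 Lemma.** *Suppose $M$ is not homogeneous, $o\in M^\circ$ and $p\ge2$. Let $\mathcal S$ be a vector space of endomorphisms of $T_oM$ that are resonant of degree $p$, and are all symmetric or all skew. Suppose each space $\mathcal S_i=\{S_i:S\in\mathcal S\}$ is invariant under conjugation by $SO(E_i)$. Then $\mathcal S=0$.*

PROOF. Number the distributions so that $m_1>m_2$. For $l=3,4$, view $T_l$ as a map $E_1\otimes E_2\to E_l$ and put $G_l=T_l^*T_l$. Let $F_l$ be the mean of $G_l$ and its transpose in the factor $E_2$.

For $S\in\mathcal S$, put $\tilde S_i=c_i^pS_i$. Let $d_1$ and $d_2$ denote the commutators with $\tilde S_1\otimes1$ and $1\otimes\tilde S_2$. Apply (2.5) and its adjoint to the resonances $\beta_3=\beta_2-\beta_1$ and $-\beta_4=\beta_2-2\beta_1$. We get $d_2G_3=\pm d_1G_3$ and $d_2G_4=\pm2^pd_1G_4$. Transposition in $E_2$ commutes with $d_1^2$ and $d_2^2$, so
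$$d_2^2F_3=d_1^2F_3,\qquad d_2^2F_4=4^pd_1^2F_4 .$$
Polarizing (2.4) shows that $F_4$ is a linear combination of $F_3$ and the identity. Hence $(4^p-1)d_1^2F_4=0$. Since $d_1$ is semisimple, $d_1F_4=0$.

Choose $Y\in E_2$ such that the map $T_4(\cdot,Y):E_1\to E_4$ is non-zero. It has a kernel, because $m_1>m_2$. So the symmetric operator of the quadratic form $|T_4(\cdot,Y)|^2$ is not a scalar. This operator commutes with $\mathcal S_1$, and by invariance so do its $SO(E_1)$-conjugates. Together with the identity they span all symmetric operators. Therefore $\mathcal S_1$ consists of scalars. The same argument applies to $\mathcal S_3$.

By (2.5), each non-zero vector $T_2(X,Z)$ with $X\in E_1$, $Z\in E_3$ is now a common eigenvector of $\mathcal S_2$. By invariance every non-zero vector of $E_2$ is one. So $\mathcal S_2$ consists of scalars, and likewise $\mathcal S_4$. Proposition 5.3 gives $\mathcal S=0$. ∎

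We also use a theorem of Leistner [Le]. A *weak curvature tensor* with values in a subalgebra $\mathfrak h\subset\mathfrak{so}(V)$ is a linear map $P:V\to\mathfrak h$ for which the cyclic sum of $\langle P(y_1)y_2,y_3\rangle$ vanishes. The theorem says that if the images of such maps span $\mathfrak h$, then $\mathfrak h$ is also spanned by the values of algebraic curvature tensors with values in $\mathfrak h$.

**7.3 Theorem.** *If $M$ is not homogeneous, every Lax pair of (1.1) is gauge equivalent to*
$$(\rho(\gamma)+z_1)\,dx+(\rho(v(\gamma))+z_2)\,dt .$$
*Here $\rho:V\to\mathfrak l$ is linear with $[\rho(V),[\rho(V),\rho(V)]]=0$, and the constants $z_1,z_2$ commute with each other and with $\rho(V)$.*

PROOF. *Step 1. The operator $\Psi'$ has order zero.*

Suppose it has order $r\ge1$, with leading coefficient $S$. We repeat the proof of Theorem 3.3, where now the order of a section means the order of its twisted linearization. Along a fixed solution the twisted connection is flat. In a parallel trivialization, $\mathcal L^\dagger$ and $\mathcal D_i$ act on each component as before.

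By (7.1), the only change in (3.3) is an additional term that is algebraic and trilinear in $\Psi,\xi,y$. It contributes $O_0$ to (3.1). For $f=\Psi$ it contributes $O_r$ to (3.2). So $S$ preserves each $E_i$ and satisfies (3.5), and its components $\ell(S)$, for $\ell\in\mathfrak l^*$, are resonant of degree $r+1$. By (7.2) they satisfy $\ell(S)^*=(-1)^r\ell(S)$.

Now take $f=S_i$, and suppose $S_i'$ has order $q\ge1$. Apart from terms $O_q$, equation (3.2) gains one new term,
$$-[\langle\Psi'\eta,(B-\lambda_i)\xi\rangle,S_i].$$
We check that it does not affect the integral in Lemma 3.2. Its pairing with $\omega$ is a sum of terms $h\langle y,(B-\lambda_i)\xi\rangle$, where $y$ is a component of $\Psi'\eta$. By (3.5), $h$ has the form $e^{-\mu k_i\phi_i}h_0(\phi_i)$. Let $H(\phi_i)=e^{-\mu k_i\phi_i}O(\mu^{-1})$ be its formal primitive. By (1.3),
$$h\langle y,(B-\lambda_i)\xi\rangle=H\langle\mathcal L^\dagger y,\xi\rangle-\partial_t\big(H\langle y,\xi\rangle\big)+\partial_x\big(H\langle y,B\xi\rangle\big).$$
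By (3.1), $\mathcal L^\dagger y$ has order zero in $\eta$. So the new term contributes only $O(\mu^{-1})$ to the integral.

As in Theorem 3.3, it follows that $S_i'$ has order zero, and (3.1) shows that it vanishes on $E_i^\perp$. Thus $S_i$ is parallel for the twisted connection along every path of jets whose projection to $M$ is orthogonal to $E_i$. Every loop in $M$ lifts to a loop of jets. By Theorem 5.2 (ii), the space $\{\ell(S_i):\ell\in\mathfrak l^*\}$ is therefore $SO(E_i)$-invariant at each jet. Lemma 7.2 gives $S=0$ over $M^\circ$, hence everywhere. This is a contradiction.

*Step 2. Reduction to a linear map.*

The right side of (7.2) now has order zero, so $[\hat\partial_s,\hat\partial_{s'}]=0$. The jet space is simply connected, since $M$ is. So a gauge transformation makes $\theta_0=0$. Then (7.1) shows that $\theta_1,\theta_2$ are functions on $M$ with $d\theta_2=d\theta_1\circ B$. Thus $(\theta_1)_t=(\theta_2)_x$, and flatness gives $[\theta_1,\theta_2]=0$. By Proposition 6.2,
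$$\theta_1=\rho(v_0)+z_1,\qquad\theta_2=\rho(v)+z_2$$
for a linear map $\rho$ and constants $z_1,z_2$.

Evaluating $[\theta_1,\theta_2]=0$ at $\varphi_s(o)$ gives, at $o$ and for all $s\in W$,
$$\det(s)[\rho(v_0),\rho(v)]+[z_1,z_2]+[\rho(sv_0),z_2]+[z_1,\rho(sv)]=0 .$$
The functions $1$, $\det s$ and the four matrix entries of $s$ are linearly independent on the dihedral group $W$. So $[\rho(v_0),\rho(v)]=0$ and $[z_1,z_2]=0$, and $z_1,z_2$ commute with the image of every normal space. The normal spaces cover $V$.

*Step 3. Nilpotency.*

For $\ell\in\mathfrak l^*$, define $P:V\to\mathfrak{so}(V)$ by
$$\langle P(y_1)y_2,y_3\rangle=\ell([\rho y_1,[\rho y_2,\rho y_3]]).$$
Step 2 gives $\langle P(y_1)v_0,v\rangle=0$, so $P$ takes values in $\mathfrak k_M$. By the Jacobi identity it is a weak curvature tensor. The images of all weak curvature tensors with values in $\mathfrak k_M$ span an ideal, to which Leistner's theorem applies. So it suffices to show that every algebraic curvature tensor $\mathcal R$ on $V$ with values in $\mathfrak k_M$ is zero.

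Such a tensor satisfies $\mathcal R(w,w')=0$ for $w,w'\in\mathcal N$. Differentiating along $X\in E_i$ gives $\mathcal R(X,w)=\phi_i(w)\mathcal R(X,v_0)$. Hence for $Y\in E_j$,
$$\langle\mathcal R(X,w)w',Y\rangle=\phi_i(w)\phi_j(w')\langle\mathcal R(X,v_0)v_0,Y\rangle .$$
By the Bianchi identity this is symmetric in $w,w'$, so it vanishes for $i\ne j$. The Jacobi operator $J_w=\mathcal R(\cdot,w)w$ therefore has the form $\sum\beta_i(w)^2r_i$, where $r_i$ is a section of $\operatorname{End}E_i$.

Take $0\ne w\in\ker\beta_j$. Then $w$, and hence $J_w$, is constant along the leaves of $E_j$. So $\nabla_YJ_w=0$ for $Y\in E_j$. The diagonal blocks give $D_Yr_i=0$ for $i\ne j$. By Theorem 5.2 (ii), each $r_i$ is a scalar. By (2.1), the other blocks give
$$\beta_i(w)^2r_i=\beta_l(w)^2r_l\qquad\text{wherever }T_{ijl}\ne0 .$$
On $M^\circ$, the choices $j=3,4$ give $r_1=r_2$ and $r_1=4r_2$. The choices $j=1,2$ give $r_3=r_4$ and $r_3=4r_4$. So all the $r_i$ vanish. Every Jacobi operator of $\mathcal R$ is then zero, and $\mathcal R=0$. ∎

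We can now answer question (2).

**7.4 Theorem.** *Let $M$ be a compact, connected, full, irreducible isoparametric submanifold centered at the origin. Let $v$ be a parallel normal field that is not a multiple of the position vector. The following are equivalent:*

*(i) $M$ is homogeneous.*

*(ii) The flow (1.1) has symmetries of arbitrarily high order, and conserved densities with gradients of arbitrarily high order.*

*(iii) It has a symmetry of order at least two.*

*(iv) It has a conserved density that is not equivalent to a height function.*

*(v) It has a Lax pair that is not gauge equivalent to one with values in a nilpotent Lie algebra.*

PROOF. Proposition 4.1 shows that (i) implies (ii), and (ii) implies (iii) and (iv). Theorems 6.4 and 7.3 show that each of (iii), (iv) and (v) implies (i).

Finally assume (i), and consider the Lax pair (1.2) with real $\lambda\ne0$. Its characteristic element is given by $\langle\Psi,\xi\rangle=\lambda\xi$, so its values at $a$ fill $T_aM\subset\mathfrak u$. By (∗) in section 4, this subspace is not abelian. A nilpotent subalgebra of a compact Lie algebra is abelian, so the algebra generated by $T_aM$ is not nilpotent. Since gauge transformations conjugate $\Psi$, this proves (v). ∎
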